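\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathcal U}

\begin{document}
\title{Counting culminating paths: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix two coprime positive integers $a$ and $b$. A walk with steps $+a$ and $-b$ is culminating if its first point is its only minimum and its last point is its only maximum. Bousquet-M\'elou and Ponty counted these walks, exactly and asymptotically. We give short, self-contained proofs of their results.

We first treat walks of height $k$. Their generating function is a ratio of two Schur functions, each governed by a linear recurrence in $k$. The minimality of these recurrences, which had been derived from Galois theory, follows here from one Lagrange inversion.

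We then turn to walks of length $n$. When $a=b$, we obtain the estimate $2^n/(4n)$ from a monotonicity property of binomial coefficients, with no complex analysis. When $a\ne b$, elementary inequalities suffice. For $a<b$ they improve the original bound by a stretched exponential factor.
\end{abstract}
\maketitle

\section{Introduction}

Walks on $\Z$ that must stay above a fixed barrier are well understood, and their generating functions are algebraic~\cite{BF}. \emph{Culminating walks} must also stay below a second barrier, placed at their own endpoint. Bousquet-M\'elou and Ponty~\cite{BP} studied them in connection with sequence alignment and Lorentzian triangulations. Their central result is the enumeration of these walks. It consists of a closed form for each fixed height \cite[Prop.~3.3]{BP} and of asymptotic estimates for a fixed length \cite[Props.~4.1--4.3]{BP}. We reprove all four propositions in full. The parts of~\cite{BP} on formal languages, D-finiteness and random generation are not revisited.

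The closed form is a ratio of Schur functions. It is derived in~\cite{BP} by the kernel method, and again by the Jacobi--Trudi identity. Khalid and Prellberg~\cite{KP} extended it to arbitrary steps and endpoints. The numerator and denominator satisfy linear recurrences, for which Bacher~\cite{Bacher} gave a transfer matrix explanation. The delicate point is that these recurrences have \emph{minimal} order. For this, \cite{BP} relies on an irreducibility theorem, proved by Galois theory in~\cite[Sec.~6]{BM}, and on an adaptation of its proof. Minimality is also known for banded Toeplitz determinants with generic entries~\cite{AK}, but this does not cover matrices with only three non-zero diagonals.

For steps $\pm1$, the number of culminating walks of length $n$ is equivalent to $2^n/(4n)$. The proof in~\cite{BP} combines the closed form, a Mellin estimate in a complex sector, and singularity analysis. Zhao~\cite{Zhao} met the same objects under the name of \emph{bidirectional ballot sequences}. He proved the order of magnitude, and reported a long unpublished proof of the equivalent, based on the reflection principle. Hackl, Heuberger, Prodinger and Wagner~\cite{HHPW} obtained a full asymptotic expansion, using Stirling expansions and Mellin transforms. The geometric approach of~\cite{MPSV} explains the order $2^n/n$, but not the constant.

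Our simplification rests on two arguments, which we have not found in the literature. The first one (Lemma~\ref{lem:roots}) replaces Galois theory by the observation that some binomial coefficients do not vanish. The second one (Section~\ref{sec:null}) replaces complex analysis by a comparison of sums of decreasing sequences. The remaining ingredients are classical, and are credited where they occur. No result of~\cite{BP} or~\cite{BM} is used.

\medskip
Here are our conventions and the plan of the paper. The positive integers $a$ and $b$ are coprime, and $d=a+b$. A walk of length $n$ is a sequence $S_0=0,S_1,\dots,S_n$ with increments in $\{a,-b\}$. It is \emph{positive} if $S_i>0$ for all $i\ge1$. It is \emph{culminating} if, in addition, $S_i<S_n$ for all $i<n$, and its \emph{height} is then $S_n$. We denote by $c_{n,k}$ the number of culminating walks of length $n$ and height $k$, and set
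\[
C_k(t)=\sum_n c_{n,k}t^n,\qquad c_n=\sum_k c_{n,k}.
\]
Section~\ref{sec:exact} determines $C_k(t)$, and Section~\ref{sec:asympt} estimates $c_n$. The two sections are independent.

\section{Exact enumeration}\label{sec:exact}

\subsection{Statement and discussion}

Let $k>a$, and let $A_k$ be the matrix indexed by $\{1,\dots,k-1\}$ whose entry $(i,j)$ is $1$ if $j-i\in\{a,-b\}$, and $0$ otherwise. Let $D_k=\det(1-tA_k)$, and let $N_k$ be the cofactor of the entry $(k-a,a)$ in $1-tA_k$. Put $x=1/t$, and let $\U=(U_1,\dots,U_d)$ be the roots of
\[
K(u)=u^d-xu^b+1=\sum_{h\in\Z} K_hu^h .
\]
These are also the roots of $u^b-t(1+u^{a+b})$. For a partition $\nu$ with at most $d$ parts, the \emph{Schur function} $s_\nu$ is defined by
\[
s_\nu(\U)=\frac{\Delta(\nu+\delta)}{\Delta(\delta)},\quad\text{where}\quad
\Delta(e_1,\dots,e_d)=\det\big(U_i^{e_j}\big),\quad \delta=(d-1,\dots,1,0).
\]
We write $m^r$ for the partition with $r$ parts equal to $m$.

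\begin{proposition}\label{prop:exact}
Let $k>a$, $\lambda=(k-1)^a$ and $\mu=((k-1)^{a-1},a-1)$. Then
\begin{equation}\label{eq:C}
C_k(t)=t^2\big((1-tA_k)^{-1}\big)_{a,k-a}=t^2\,\frac{N_k}{D_k}=t\,\frac{s_\mu(\U)}{s_\lambda(\U)},
\end{equation}
and more precisely
\begin{equation}\label{eq:DN}
D_k=(-1)^{(a-1)(k-1)}t^{k-1}s_\lambda(\U),\qquad
N_k=(-1)^{(a-1)(k-1)}t^{k-2}s_\mu(\U).
\end{equation}
The sequence $(D_k)$ satisfies a linear recurrence of order $\binom{a+b}{a}$, and the sequence $(N_k)$ one of order $\binom{a+b}{a-1}$, both with coefficients in $\Z[t]$. Neither satisfies a recurrence of smaller order with coefficients in $\Q(t)$, even for large $k$ only.
\end{proposition}

The two orders are interchanged in the statement of \cite[Prop.~3.3]{BP}. The proof and the examples given there agree with the version above.

For $I\subset\{1,\dots,d\}$, write $U_I=\prod_{i\in I}U_i$. We shall see that the characteristic polynomials of the two recurrences are $\chi_a$ and $\chi_{a-1}$, where
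\[
\chi_r(z)=\prod_{|I|=r}\big(z-(-1)^{a-1}t\,U_I\big).
\]

\smallskip\noindent\textbf{Example.} For $a=2$ and $b=1$, one finds $\chi_2=z^3-z^2+t^3$ and $\chi_1=z^3-tz-t^3$. Thus $D_k=D_{k-1}-t^3D_{k-3}$ and $N_k=tN_{k-2}+t^3N_{k-3}$.

\subsection{Proofs}

\subsubsection{The roots}
The statement does not depend on the field in which we split $K$. We expand the roots around $t=\infty$, rather than around $t=0$ as in~\cite{BP}. They then become power series in $x$, all derived from a single series. We use the Lagrange inversion formula \cite[Sec.~5.4]{Stanley}: if $w=z\phi(w)$ with $\phi(0)\neq0$, then
\[
[z^m]F(w(z))=\frac1m[y^{m-1}]F'(y)\phi(y)^m\qquad(m\ge1).
\]

\begin{lemma}\label{lem:roots}
The roots $U_i$ are non-zero and distinct. If $|I|=|J|$ and $U_I=U_J$, then $I=J$.
\end{lemma}

\begin{proof}
Let $w(z)$ be the power series defined by $w=z(1-w)^{b/d}$. Let $\zeta_1,\dots,\zeta_d$ be the $d$th roots of $-1$, and put
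\[
w_i=w(\zeta_i^bx),\qquad U_i=\zeta_i(1-w_i)^{1/d}.
\]
Then $xU_i^b=w_i$ and $U_i^d=w_i-1$, so that $K(U_i)=0$. These $d$ series have distinct non-zero constant terms, hence they are all the roots of $K$. By Lagrange inversion,
\[
\log(1-w(z))=\sum_{m\ge1}\ell_mz^m,\qquad \ell_m=\frac{(-1)^m}{m}\binom{bm/d-1}{m-1}.
\]
For $0<m<d$, the number $bm/d$ is not an integer, because $\gcd(b,d)=1$. Hence $\ell_m\ne0$.

Now assume $|I|=|J|$ and $U_I=U_J$. Divide both sides by their common constant term, take logarithms, and extract the coefficient of $x^m$. This gives
\[
\sum_{i\in I}(\zeta_i^b)^m=\sum_{i\in J}(\zeta_i^b)^m\qquad(0<m<d),
\]
and the same holds for $m=0$. Since $\gcd(b,d)=1$, the $d$ numbers $\zeta_i^b$ are distinct. Their Vandermonde matrix is invertible, so $I=J$.
\end{proof}

The series used here are the classical solutions of the trinomial equation, which go back to Lambert (see \cite[Sec.~5.4]{GKP}).

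\subsubsection{A Toeplitz determinant}
Both $D_k$ and $N_k$ will turn out to be instances of
\[
T_{r,m}=\det\big(K_{d-r+j-i}\big)_{1\le i,j\le m}\qquad(0\le r\le d).
\]
Its evaluation is classical. It is the rectangular case of the dual Jacobi--Trudi identity, and is due in this setting to Widom~\cite{Widom} and to Baxter and Schmidt~\cite{BS}; see also~\cite{Alex}. We include a proof.

\begin{lemma}\label{lem:toeplitz}
There are non-zero coefficients $\gamma_I$, independent of $m$, such that
\[
(-1)^{rm}\,T_{r,m}=s_{m^r}(\U)=\sum_{|I|=r}\gamma_I\,U_I^m .
\]
\end{lemma}

\begin{proof}
For polynomials $f_1,\dots,f_d$ in $u$ of degree less than $m+d$, let
\[
\Phi=\det\big(f_1,\dots,f_r,\ u^{m-1}K,\dots,uK,K,\ f_{r+1},\dots,f_d\big),
\qquad \Psi=\det\big(f_j(U_i)\big),
\]
where the first determinant is taken in the basis $u^{m+d-1},\dots,u,1$. Both vanish if some $f_j$ is a multiple of $K$. They are thus alternating $d$-linear forms on the $d$-dimensional space of polynomials modulo $K$, and so they are proportional.

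At $(u^{d-1},\dots,1)$, we have $\Psi=\Delta(\delta)\neq0$ and $\Phi=(-1)^{rm}$, because $K$ is monic. At $(u^{m+d-1},\dots,u^{m+d-r},u^{d-r-1},\dots,1)$, we have $\Psi=\Delta(m^r+\delta)$ and $\Phi=T_{r,m}$. This proves the first identity.

For the second one, expand $\Delta(m^r+\delta)$ along its first $r$ columns. The term indexed by the set of rows $I$ is $\pm U_I^{m+d-r}$ times two Vandermonde determinants. These do not depend on $m$, and are non-zero by Lemma~\ref{lem:roots}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:exact}}
A culminating walk of height $k>a$ consists of an up step, a walk from $a$ to $k-a$ inside $\{1,\dots,k-1\}$, and another up step. Together with Cramer's rule, this gives the first two equalities in~\eqref{eq:C}. The third one will follow from~\eqref{eq:DN}.

\smallskip\noindent\textbf{The denominator.}
The entry $(i,j)$ of $1-tA_k$ is $-tK_{b+j-i}$. Hence
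\begin{equation}\label{eq:D}
D_k=(-t)^{k-1}T_{a,k-1}=\big((-1)^{a-1}t\big)^{k-1}s_{(k-1)^a}(\U).
\end{equation}

\smallskip\noindent\textbf{The numerator.}
Border $1-tA_k$ with a row $i=0$ and a column $j=k$, whose entries are given by the same formula. The resulting matrix has determinant $(-t)^kT_{a-1,k}$. The only non-zero entry of the new row is $-t$, in column $a$. The only non-zero entry of the new column is $-t$, in row $k-a$. Expand along this row and then along this column. Each expansion contributes the factor $(-1)^{a+1}(-t)$, and the remaining minor is $(-1)^kN_k$. Hence
\begin{equation}\label{eq:N}
t^2N_k=t^kT_{a-1,k}=\big((-1)^{a-1}t\big)^{k}s_{k^{a-1}}(\U).
\end{equation}
(Rectangular Schur functions arise from corner cofactors in~\cite{KP} as well.) To obtain~\eqref{eq:DN}, we must check that $s_\mu(\U)=(-1)^{a-1}s_{k^{a-1}}(\U)$. Multiply row $i$ of $\Delta(\mu+\delta)$ by $U_i$. As $U_1\cdots U_d=(-1)^d$, we get
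\[
(-1)^d\Delta(\mu+\delta)=\Delta(k+d-1,\dots,k+b+1,\ d,\ b,\dots,1).
\]
Since $U_i^d=xU_i^b-1$, and the exponent $b$ is present, the column of exponent $d$ may be replaced by the constant column $-1$. Moving it to the last position gives $(-1)^{b+1}\Delta(k^{a-1}+\delta)$, as required.

\smallskip\noindent\textbf{The recurrences.}
By~\eqref{eq:D}, \eqref{eq:N} and Lemma~\ref{lem:toeplitz}, each of the two sequences has the form $\sum_{|I|=r}\beta_Iz_I^k$, with $\beta_I\ne0$ and $z_I=(-1)^{a-1}tU_I$. Here $r=a$ for $D_k$, and $r=a-1$ for $N_k$. A recurrence with characteristic polynomial $q$ holds at rank $k$ if and only if $\sum_I\beta_I\,q(z_I)z_I^k=0$. By Lemma~\ref{lem:roots}, the $z_I$ are distinct and non-zero. So the recurrence holds for all $k$ if $q$ vanishes at every $z_I$, and it fails for infinitely many $k$ otherwise. The minimal characteristic polynomial is therefore $\chi_r$, of degree $\binom dr$.

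Finally, the coefficient of $z^{\deg\chi_r-j}$ in $\chi_r$ is $t^j$ times an integer symmetric polynomial of degree at most $j$ in each $U_i$. The latter has degree at most $j$ in the elementary symmetric functions of $\U$, whose values lie in $\{0,\pm1,\pm1/t\}$. Thus $\chi_r\in\Z[t][z]$. \qed

\section{Asymptotic enumeration}\label{sec:asympt}

The behaviour of $c_n$ depends on the sign of the \emph{drift} $a-b$. The function $u^a+u^{-b}$ has a unique minimum on $(0,\infty)$. Its location and its value are
\[
\tau=(b/a)^{1/d},\qquad \alpha=\tau^a+\tau^{-b}=\frac{a+b}{(a^ab^b)^{1/(a+b)}}.
\]
In particular, $\alpha<2$ when $a\ne b$.

\subsection{Null drift ($a=b=1$)}\label{sec:null}

\begin{proposition}\label{prop:null}
If $a=b=1$, then $c_n\sim 2^n/(4n)$.
\end{proposition}

Our tool is the discrete version of the comparison between a series and an integral. Call a finitely supported sequence $f(0),f(1),\dots$ \emph{decreasing} if $f(m+2)\le f(m)$ for all $m\ge0$. For such a sequence, and integers $M\ge0$ and $j\ge1$,
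\begin{equation}\label{eq:sample}
0\ \le\ \sum_{i\ge0}f(M+2ij)-\frac1j\sum_{i\ge0}f(M+2i)\ \le\ f(M).
\end{equation}
Indeed, cut the second sum into blocks of $j$ consecutive terms. The mean of block number $i\geq 0$ lies between $f(M+2(i+1)j)$ and $f(M+2ij)$.

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Let $B_n(m)$ be the number of unconstrained walks of length $n$ that end at $m$. It equals $\binom n{(n+m)/2}$ if $m\equiv n \bmod 2$, and $0$ otherwise. Recall that $\sum_m m^2B_n(m)=n2^n$ and $\max_mB_n(m)=o(2^n)$. We assume $n\ge3$.

\smallskip\noindent\textbf{An exact formula.}
By the reflection principle \cite[Ch.~III]{Feller}, the number of $N$-step walks from $p$ to $q$ inside $\{1,\dots,k-1\}$ is
\[
\sum_{i\in\Z}\big(B_N(q-p+2ik)-B_N(q+p+2ik)\big).
\]
(This expression obeys the step-by-step recurrence, vanishes for $q\in\{0,k\}$, and is correct for $N=0$.) Take $N=n-2$, $p=1$ and $q=k-1$, and group the terms $i$ and $-1-i$. For $k\ge2$, we obtain
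\begin{equation}\label{eq:refl}
c_{n,k}=\sum_{j\text{ odd}}g(jk),\qquad g(m)=B_{n-2}(m-2)-2B_{n-2}(m)+B_{n-2}(m+2).
\end{equation}
Here and below, $j$ ranges over positive odd integers. An equivalent formula appears in \cite[Sec.~2]{HHPW}. We need two properties of $g$. First, its sums telescope to ballot numbers:
\begin{equation}\label{eq:ballot}
\sum_{i\ge0}g(M+2i)=B_{n-2}(M-2)-B_{n-2}(M)=\frac{M-1}{n-1}B_{n-1}(M-1).
\end{equation}
Second, $g(m)=B_n(m)-4B_{n-2}(m)=\frac{m^2-n}{n(n-1)}B_n(m)$. Hence $g=f_1-f_2$, with
\[
f_1(m)=\frac{m^2+2n}{n(n-1)}B_n(m),\qquad f_2(m)=\frac{3n}{n(n-1)}B_n(m).
\]
\emph{Both sequences are decreasing.} Indeed, whenever $B_n(m)\neq0$,
\[
\frac{B_n(m+2)}{B_n(m)}=\frac{n-m}{n+m+2}\le\frac{m^2+2n}{(m+2)^2+2n}\le1\qquad(m\geq 0),
\]
since the first inequality reduces to $2(n-m)\le m^2+2n$. Their sum $f=f_1+f_2$ satisfies $\sum_{m>0}f(m)\le3\cdot2^n/(n-1)$.

\smallskip\noindent\textbf{Small heights.}
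Fix an integer $L\ge2$. Let $H\in\{L,L+1\}$ have the parity of $n$. All $o(\cdot)$ terms refer to $n\to\infty$ with $L$ fixed. A culminating walk of height less than $H$ never takes $H$ consecutive up steps. So there are at most $2^n(1-2^{-H})^{\lfloor n/H\rfloor}=o(2^n/n)$ such walks.

\smallskip\noindent\textbf{Large heights.}
The other walks have height $H+2i$ for some $i\geq0$. By~\eqref{eq:refl}, their number is $\sum_{j\text{ odd}}\sum_{i\ge0}g(jH+2ij)$. For each $j$, apply~\eqref{eq:sample} to $f_1$ and $f_2$ with $M=jH$, and use~\eqref{eq:ballot}. We get
\begin{equation}\label{eq:main}
\bigg|\sum_{k\ge H}c_{n,k}-\sum_{j\text{ odd}}\frac{H-1/j}{n-1}\,B_{n-1}(jH-1)\bigg|\le\sum_{j\text{ odd}}f(jH).
\end{equation}
The sums over $j$ run along progressions of step $2H$, so that~\eqref{eq:sample} applies to them too:
\begin{align*}
\sum_{j\text{ odd}}f(jH)&\le f(H)+\frac1H\sum_{m>0}f(m)\le\Big(\frac3H+o(1)\Big)\frac{2^n}n,\\
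\sum_{j\text{ odd}}B_{n-1}(jH-1)&=\frac1H\sum_{m\ge H-1}B_{n-1}(m)+o(2^n)=\frac{2^{n-2}}H+o(2^n).
\end{align*}
As $H-1\le H-1/j\le H$, inserting these estimates in~\eqref{eq:main} gives
\[
\limsup_{n\to\infty}\Big|\frac{n\,c_n}{2^n}-\frac14\Big|\le\frac3L+\frac1{4L}.
\]
Since $L$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Positive drift ($a>b$)}

We keep the idea of~\cite{BP}, which is to cut the walk in two halves. The results of~\cite{BF} used there are replaced by the Chernoff bound.

\begin{proposition}\label{prop:pos}
If $a>b$, there is a constant $\kappa>0$ such that the number of positive walks of length $n$ is equivalent to $\kappa2^n$, and
\[
c_n=\kappa^2\,2^n+O(\rho^n),\qquad\text{where }\rho=\sqrt{2\alpha}<2 .
\]
\end{proposition}

\begin{proof}
Choose the steps by tossing a fair coin, and put $\theta=\alpha/2<1$. Since $\tau<1$, Markov's inequality gives
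\begin{equation}\label{eq:chernoff}
\PP(S_i\le-h)\le\tau^h\,\EE(\tau^{S_i})=\tau^h\theta^i\qquad(h\ge0).
\end{equation}
Let $\kappa$ be the probability that $S_i>0$ for all $i\ge1$. Forcing the first $L$ steps to be up steps shows that $\kappa\ge2^{-L}\big(1-\tau^{aL}\sum_{i\ge1}\theta^i\big)$, which is positive for $L$ large. By~\eqref{eq:chernoff} with $h=0$, an $m$-step walk is positive with probability $\pi_m=\kappa+O(\theta^m)$.

A walk is culminating exactly when every non-empty prefix and suffix of its sequence of steps has a positive sum. Let $m=\lfloor n/2\rfloor$. The prefixes and suffixes of length at most $m$ all satisfy this condition with probability $\pi_m^2$. The probability that a longer one violates it is at most $2\sum_{i>m}\theta^i$. Hence $c_n/2^n=\kappa^2+O(\theta^{n/2})$.
\end{proof}

\subsection{Negative drift ($a<b$)}

In~\cite{BP}, this case uses the asymptotics of~\cite{BF} and the convergence of excursions to the Brownian excursion~\cite{Kaigh}. Stirling's formula is in fact enough. The upper bound combines Cram\'er's change of measure with the balance between height and confinement known from compressed paths~\cite{BGJL}.

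\begin{proposition}\label{prop:neg}
If $a<b$, then $c_n^{1/n}\to\alpha$, and $c_n=O\big(\alpha^ne^{-\varepsilon n^{1/3}}\big)$ for some $\varepsilon>0$. In particular, $c_n=O(\alpha^n/n^3)$.
\end{proposition}

\begin{proof}
Give each step $s\in\{a,-b\}$ the probability $\tau^s/\alpha$, and note that now $\tau>1$. A walk of length $n$ has probability $\tau^{S_n}/\alpha^n$. Hence, for every integer $h\ge1$,
\[
c_n\alpha^{-n}=\EE\big(\tau^{-S_n}\mathbf 1_{\text{culminating}}\big)\le\tau^{-h}+\PP(0\le S_i<h\text{ for all }i\le n).
\]
The atoms of a binomial law with $\ell$ trials and fixed parameter in $(0,1)$ are $O(\ell^{-1/2})$. So there is an integer $L$, independent of $h$, such that $\PP(|S_{Lh^2}|<h)\le1/2$. Cutting the walk into independent blocks of length $Lh^2$ gives
\[
c_n\alpha^{-n}\le\tau^{-h}+2^{-\lfloor n/(Lh^2)\rfloor}.
\]
The choice $h=\lceil n^{1/3}\rceil$ proves the upper bound.

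For the lower bound, fix $q\ge1$. There are $\binom{qd}{qb}$ walks of length $qd$ that end at $0$, and they all stay in $[-qab,qab]$. Start with $qb+1$ up steps, append any sequence of such walks, and finish with at least $qb+1$ up steps. The result is culminating. Hence, for $n$ large,
\[
c_n\ge\binom{qd}{qb}^{\lfloor(n-2qb-2)/(qd)\rfloor},\qquad\text{so that}\qquad
\liminf_{n\to\infty}c_n^{1/n}\ge\binom{qd}{qb}^{1/(qd)}.
\]
By Stirling's formula, the last quantity tends to $\alpha$ as $q\to\infty$.
\end{proof}

\section{Conclusion and open questions}

Proposition~\ref{prop:neg} is stronger than \cite[Prop.~4.3]{BP}. It rules out the behaviour $\alpha^nn^{-3-\gamma}$ suggested in that paper, on which the polynomial cost estimates for rejection sampling with $a<b$ were conditional. We have not determined an asymptotic equivalent of $c_n$ in this case.

For $a=b=1$, our proof shows where the constant comes from. The factor $1/n$ is the one of the ballot formula~\eqref{eq:ballot}, and $2^{n-2}$ is asymptotically the number of walks of length $n-1$ that end above $0$. The argument is not bijective, however, and does not provide the explanation by orbits that Zhao~\cite{Zhao} asked for.

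\end{document}
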